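\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pt}{\mathit{pt}}
\newcommand{\QSt}{\mathit{QSt}}
\newcommand{\St}{\mathit{St}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Steenrod Uniruled Manifolds and\\ Gromov-Witten Invariants Through a Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a semipositive symplectic manifold has a nonzero rational Gromov-Witten invariant $\langle \pt, x, y\rangle_A$ with $A \neq 0$ if the quantum Steenrod power of the point class is not a scalar multiple of the point class. One prime suffices, provided that it does not occur in the torsion of the cohomology, and the converse holds for almost all primes. One can always take $x$ to be the symplectic class. We also show that any deformation of this Steenrod power, at a single large prime, forces the rational quantum connection to be deformed. The main tool is a localization of $S^1$-equivariant Floer theory onto $p$-fold covers which works in characteristic zero.
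\end{abstract}

\section{Introduction}
This paper identifies the ordinary Gromov-Witten invariants that are detected by the quantum Steenrod power of the point class. They are invariants counting spheres through a point.

Let $(M,\omega)$ be a closed connected semipositive symplectic manifold of dimension $2n$, and let $\pt \in H^{2n}(M)$ be the point class. Following McDuff \cite{McD}, $M$ is \emph{strongly uniruled} if $\langle \pt, x, y \rangle_A \neq 0$ for some $A \neq 0$ and $x,y \in H^*(M,\Q)$. The Chance-McDuff conjecture predicts nonzero genus zero invariants whenever $M$ has a Hamiltonian diffeomorphism with finitely many periodic points. Equivariant Floer theory leads instead to the first of the following conditions on the $p$-th quantum Steenrod power $\QSt$.

\begin{definition}
$M$ is \emph{$\F_p$-uniruled} \cite{Sh1} if $\QSt(\pt)$ differs from the classical power $\St(\pt) = \pm t^{n(p-1)}\pt$. We call $M$ \emph{strictly $\F_p$-uniruled} if $\QSt(\pt)$ is not a scalar multiple of $\pt$, that is, if it has a nonzero component in $H^{<2n}(M,\F_p)$. We call $p$ \emph{admissible} if $H^*(M,\Z)$ has no $p$-torsion.
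\end{definition}

Monotone manifolds with an $\F_2$-pseudorotation are $\F_2$-uniruled \cite{Sh1, CGG, Sh2}. Bai, Shelukhin, Wilkins and Xu \cite{BSWX} extended this to all primes and all closed symplectic manifolds. They also treat Hamiltonian diffeomorphisms of finite order, extending \cite{AS}, and they state the expectation that being $\F_p$-uniruled implies the nonvanishing of ordinary Gromov-Witten invariants \cite[Remark 1.4]{BSWX}.

The closest result is due to Rezchikov \cite{Re}. If $M$ is monotone or has minimal Chern number $N>1$, and is $\F_p$-uniruled for infinitely many $p$, then its rational quantum product is deformed. In the remaining case he assumes instead that $M$ is $\F_2$-uniruled. The invariant obtained in this way need not involve the point class. To our knowledge, a point constraint had been obtained only for $N > n$; see \cite[Section 2]{Sh1}. Our main theorem gives a point constraint for every $N$.

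\begin{theorem}
\label{thm:main}
For a closed semipositive symplectic manifold $(M,\omega)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is strictly $\F_p$-uniruled for one admissible prime $p$.
\item[(ii)] $M$ is strictly $\F_p$-uniruled for all but finitely many primes $p$.
\item[(iii)] $M$ is strongly uniruled.
\item[(iv)] $\langle \pt, [\omega], y\rangle_A \neq 0$ for some $A \neq 0$ and $y \in H^*(M,\Q)$.
\end{enumerate}
\end{theorem}

The equivalence of (iii) and (iv) does not mention Steenrod operations, but we know no proof that avoids them. Without the word ``strictly'' we prove the following, which covers all semipositive manifolds. We put $N=0$ if $c_1$ vanishes on $\pi_2(M)$.

\begin{theorem}
\label{thm:connection}
Let $a \in H^2(M,\Z)$ satisfy $K = \int_M a^n \neq 0$, and let $p > \max(n,N)$ be an admissible prime not dividing $K$. If $M$ is $\F_p$-uniruled, then quantum multiplication by some class in $H^2(M,\Q)$ differs from the cup product.
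\end{theorem}

\begin{corollary}
\label{cor:pr}
Let $M$ be monotone, with no $2$-torsion in $H^*(M,\Z)$. If $M$ has an $\F_2$-pseudorotation in the sense of \cite{Sh2}, then $M$ is strongly uniruled.
\end{corollary}

\begin{remark}
One would like to drop the word ``strictly'' from Theorem \ref{thm:main}. We do not achieve this. The case left open is $\QSt(\pt) = g \cdot \pt$ where the scalar $g$ has quantum corrections, and there we obtain only Theorem \ref{thm:connection}.
\end{remark}

The argument of \cite{Re} rests on the covariant constancy of quantum Steenrod operations \cite{SW}. That property loses control of the terms $q^A$ with $A$ divisible by $p$, whose derivatives vanish mod $p$. We recover these terms by working over $\Z_{(p)}$. We give $q^Ay$ the weight $|y| + 2c_1(A)/p$, and construct a Floer complex in which only curves close to $p$-fold covers are counted. In this complex the quantum connection and the Steenrod powers both respect weights.

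The weight filtration is modelled on the conjugate filtration in $p$-adic Hodge theory. It is suggested by the Frobenius structures conjectured in \cite{BPS} and by the Fontaine-Laffaille structures of \cite{PS}, neither of which we use. Localization for finite groups in Floer theory goes back to \cite{SS}; see also \cite{ShZ, BLM}.

Section \ref{sec:review} reviews quantum Steenrod operations. Section \ref{sec:algebra} deduces all our results from one geometric statement, Proposition \ref{prop:localization}. Section \ref{sec:floer} constructs the Floer complex, and Section \ref{sec:covers} proves that statement by a dimension count.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:flat} shows that (i) implies (iv), and Proposition \ref{prop:converse} shows that (iii) implies (ii). The implications from (iv) to (iii) and from (ii) to (i) are clear.
\end{proof}

\section{Review of Quantum Steenrod Operations}
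\label{sec:review}
Let $\Lambda$ be the Novikov ring over $\F_p$. Its monomials $q^A$ have degree $2c_1(A)$, where $A$ is a spherical homology class which is zero or has positive \emph{area} $\omega(A)$. Write $x * y = \sum_A q^A\, x *_A y$ for the quantum product. The unit axiom says that
\begin{equation}
\label{eq:unit}
\int_M x *_A y = 0 \quad \text{for } A \neq 0.
\end{equation}
Let $t$ and $\theta$ be the generators of $H^*(B\Z/p,\F_p)$ of degrees $2$ and $1$; for $p=2$ we have $t^{1/2} = \theta$. For $x \in H^*(M,\F_p)$, the operation $Q\Sigma_x$ is an endomorphism of $H^*(M,\Lambda)[[t,\theta]]$ of degree $p|x|$, linear over $\Lambda[[t]]$, and $\QSt(x) = Q\Sigma_x(1)$. We use the following properties, from \cite[Section 1 and Proposition 4.8]{SW}.
\begin{enumerate}
\item[(S1)] $t\,Q\Sigma_x$ is additive in $x$. Modulo $(t,\theta)$, $Q\Sigma_x$ is quantum multiplication by $x^{*p}$. The $q^0$ term of $Q\Sigma_x$ is the cup product with
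\[ \St(x) = \lambda\, t^{(p-1)|x|/2}\, x + (\text{terms in } H^{>|x|}), \qquad \lambda \in \F_p^\times. \]
\item[(S2)] If $|y|$ is even, then $Q\Sigma_x \circ Q\Sigma_y = \sum_A q^{pA}\, Q\Sigma_{x *_A y}$.
\item[(S3)] For $b \in H^2(M,\Z)$, $Q\Sigma_x$ commutes with $\nabla_b = t\partial_b + b\,*$, where $\partial_b q^A = (b \cdot A)q^A$.
\end{enumerate}

The class $\QSt(y)$ counts perturbed holomorphic spheres on which the $p$-th roots of unity are constrained by a Morse cocycle representing $y$, with output at $\infty$. The perturbation depends $\Z/p$-equivariantly on a point of $S^\infty$. The coefficients of $t^i$ and $t^i\theta$ are the counts over the standard cells $\Delta_{2i}$ and $\Delta_{2i+1}$ of $S^\infty$.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item[(a)] If $p$ is admissible and $|y|$ is even, then $\QSt(y)$ has no terms $t^i\theta$.
\item[(b)] If $q^A$ occurs in $Q\Sigma_x$, then $A$ is a sum of classes of $J$-holomorphic spheres for generic $J$, so $c_1(A) \geq 0$. If $q^A$ occurs in $\QSt(\pt)$ and $A \neq 0$, then $c_1(A) \geq 2$.
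\item[(c)] For odd $p$, $\int_M \QSt(\pt)$ contains only even powers of $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) (Compare \cite[Lemma 2.2]{PS}.) Represent $y$ by an integral cocycle. Its $p$-th tensor power is $\Z/p$-invariant, and $\partial\Delta_{2i+2}$ is the sum of the translates of $\Delta_{2i+1}$. So $p$ times the integral count over $\Delta_{2i+1}$ is a coboundary. The count is therefore a cocycle, and its class vanishes because $p$ is admissible.

(b) (Compare \cite[Section 5]{Re}.) Let the perturbation tend to zero and apply Gromov compactness. For generic $J$ all spheres have $c_1 \geq 0$, and those through a generic point have $c_1 \geq 2$.

(c) This count has no constraint at $0$ or $\infty$. The map $z \mapsto 1/z$ permutes the point constraints and conjugates the rotation to its inverse. Hence the count is invariant under inversion in $\Z/p$, which sends $t$ to $-t$.
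\end{proof}

The invariants above are unchanged under deformation through semipositive forms, and $\omega$ can be so deformed to a form with integral class \cite[Lemma 3 and Remark 3]{Re}. By the divisor axiom, (iv) fails exactly when $\langle \pt, b, y\rangle_A = 0$ for all $b \in H^2(M,\Q)$, all $y$ and all $A \neq 0$, so (iv) is also unchanged. \emph{From now on $[\omega]$ is integral.}

\section{A Flat Point Class must be a Steenrod Power}
\label{sec:algebra}

The main step is

\begin{proposition}
\label{prop:flat}
Suppose that $\langle \pt, [\omega], y\rangle_A = 0$ for all $A \neq 0$ and all $y \in H^*(M,\Q)$. Then for every admissible $p$, $\QSt(\pt)$ is a scalar multiple of $\pt$.
\end{proposition}

Fix an admissible prime $p$ and a bound $E>0$. Terms $q^A$ with $\omega(A) > E$ are set to zero. Fix a generic $J$, and let $\Gamma$ be the finite set of classes of area at most $E$ which are sums of classes of $J$-holomorphic spheres, including $0$. Put
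\[ R = \Z_{(p)}, \qquad V = \bigoplus_{A \in \Gamma} q^A H^*(M,R)[t]. \]
This is a free $R[t]$-module. We define the \emph{weight} of $q^A y\, t^j$ to be
\[ |y| + 2c_1(A)/p. \]
The following is proved in Section \ref{sec:covers}.

\begin{proposition}
\label{prop:localization}
There are $R[t]$-linear endomorphisms $H$ and $\Theta$ of $V$, preserving the parity of $|y|$, with the following properties for homogeneous $y$.
\begin{enumerate}
\item[(a)] $H(q^Ay) = \pm\,\omega(A)\,t\, q^A y + (\text{terms of higher weight})$.
\item[(b)] $\Theta(\pt) = \pt + (\text{terms with } A \neq 0)$.
\item[(c)] $H\Theta(\pt) = \pm\Theta([\omega] * \pt)$.
\item[(d)] If $|y|$ is even, then $\Theta(q^A \QSt(y)) \equiv \lambda\, t^m q^A y + (\text{terms of higher weight})$ mod $p$. Here $\lambda \in \F_p^\times$ and $m \geq 0$ depend only on $A$ and $|y|$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
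Since $H^*(M,R)$ is free, the hypothesis gives $[\omega] * \pt = 0$ in $V$. So $H\Theta(\pt) = 0$.

We first claim that
\begin{equation}
\label{eq:theta-pt}
\Theta(\pt) = \pt + (\text{terms of weight} > 2n).
\end{equation}
Among the nonzero components $v \in q^AH^j(M,R)[t]$ of $\Theta(\pt)$ with $A \neq 0$, take one of least weight. Suppose this weight is at most $2n$. By (b), no component of $\Theta(\pt)$ has smaller weight. By (a), the component of $H\Theta(\pt)$ in $q^AH^j(M,R)[t]$ is then $\pm\omega(A)tv$. This is nonzero because $R$ has characteristic zero, a contradiction.

Now reduce mod $p$ and invert $t$. By (S1) and Lemma \ref{lem:basic}, the formula $P(q^Ay) = q^A\QSt(y)$ defines an $\F_p[t^{\pm1}]$-linear endomorphism of the even part of $V \otimes \F_p[t^{\pm 1}]$. By (d), $\Theta P$ is the sum of an invertible diagonal map and a map raising the weight. It is therefore invertible, with an inverse of the same form. In particular $\Theta$ is invertible on the even part. Put $v = (\Theta P)^{-1}\Theta(\pt)$. By (\ref{eq:theta-pt}),
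\begin{equation}
\label{eq:v}
\pt = P(v), \qquad v = \lambda\, t^{-m}\pt + (\text{terms of weight} > 2n), \qquad \lambda \in \F_p^\times.
\end{equation}

Let $x \in H^*(M,\F_p)$ be homogeneous of positive degree, and let $X = \sum_B q^{pB}\, x \,*_B$. Since $x\,*_B$ has degree $|x| - 2c_1(B)$, the operator $X$ raises weights by exactly $|x|$. Write $Xv = \sum \lambda_{A,y}\, q^A y$, where $y$ runs over a homogeneous basis and $\lambda_{A,y} \in \F_p[t^{\pm1}]$. Applying $Q\Sigma_x$ to (\ref{eq:v}) and using (S2) gives
\begin{equation}
\label{eq:expansion}
Q\Sigma_x(\pt) = \sum \lambda_{A,y}\, q^A \QSt(y).
\end{equation}

We claim that $Xv = 0$. If not, choose $A$ of least area occurring in $Xv$, and let $j$ be the least degree of a $y$ with $\lambda_{A,y} \neq 0$. By (S1), the $q^A$ coefficient of (\ref{eq:expansion}) has a nonzero component in $H^j$. The left side has degree $p|x| + 2n$ and contains no negative powers of $t$. On the other hand, all weights in $Xv$ are at least $2n + |x|$. Thus
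\[ j + 2c_1(A) \leq p|x| + 2n, \qquad j + 2c_1(A)/p \geq 2n + |x|. \]
Eliminating $c_1(A)$ gives $(p-1)(2n-j) \leq 0$. So $j = 2n$, and both inequalities are equalities. Hence $q^A\pt$ occurs in the part of $Xv$ of weight $2n+|x|$, which is $\lambda t^{-m}X(\pt)$. But $\int_M x *_B \pt = 0$ for every $B$, by (\ref{eq:unit}) and because $|x|>0$. This proves the claim.

By (\ref{eq:unit}) again, $\int_M x \cup v = \int_M Xv = 0$ for every $x$ of positive degree. Poincar\'e duality gives $v = h \cdot \pt$ for a scalar $h$. By (\ref{eq:v}), $h$ is $\lambda t^{-m}$ plus terms of positive area, so it is invertible. Therefore $\QSt(\pt) = h^{-1}\pt$ modulo terms of area greater than $E$, and $E$ was arbitrary.
\end{proof}

The converse needs only the formal properties.

\begin{proposition}
\label{prop:converse}
Let $x,y$ be homogeneous integral classes and $A \neq 0$. If an admissible prime $p$ does not divide $\langle \pt, x, y\rangle_A$, then $M$ is strictly $\F_p$-uniruled.
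\end{proposition}
\begin{proof}
By (\ref{eq:unit}) we have $|x|>0$. Suppose that $\QSt(\pt) = g\cdot\pt$. Then $g$ is $\pm t^{n(p-1)}$ plus terms of positive area, and (S2) gives
\[ \sum_B q^{pB}\QSt(x *_B \pt) = g \cdot Q\Sigma_x(\pt). \]
On the right, the terms of least area are divisible by $t^{n(p-1)}$. On the left, take $B$ of least area with $z = x *_B \pt \neq 0$ mod $p$. As $H_2(M,\Z)$ has no $p$-torsion, the coefficient of $q^{pB}$ is $\St(z)$. It contains a nonzero multiple of $t^{(p-1)|z|/2}z$. Since $\int_M z = 0$ we have $|z| < 2n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connection}]
Apart from the last paragraph, we follow \cite[Section 3]{Re}. Suppose that quantum multiplication by every class in $H^2(M,\Q)$ is classical. As $p$ is admissible, the same holds mod $p$. Write $\Sigma = Q\Sigma_a = \sum_A q^A\Sigma_A$. By (S2),
\[ K \cdot \QSt(\pt) = \Sigma^n(1). \]
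By Lemma \ref{lem:basic}(b), it suffices to show that $\Sigma^n(1)$ has no terms with $c_1(A)>0$.

Property (S3) reads $t(b\cdot A)\Sigma_A + [b \,\cup, \Sigma_A] = 0$. The commutator with $b\,\cup$ is nilpotent, so $\Sigma_A = 0$ unless $b \cdot A \equiv 0$ mod $p$ for all $b$. It follows that $\Sigma$ commutes with $a\,\cup$, and that $p$ divides $c_1(A)$ whenever $\Sigma_A \neq 0$. Since $\Sigma$ has degree $2p$ and $p>n$, we get $\Sigma = \Sigma' + \Sigma''$, where $\Sigma'$ has terms with $c_1(A) = 0$ and $\Sigma''$ has terms with $c_1(A) = p$. By (S1), $\Sigma''$ vanishes modulo $(t,\theta)$. It therefore strictly lowers the degree in $H^*(M)$, and in particular $\Sigma''(1) = 0$.

If $N \neq 1$, then $N$ does not divide $p$, so $\Sigma'' = 0$. If $M$ is monotone, then $\Sigma'$ is the cup product with $\St(a)$, which is a polynomial in $a$ and $t$. So $\Sigma^n(1) = \St(a)^n$.

In the remaining case semipositivity forces $n \leq 3$. By Proposition \ref{prop:flat}, only the component of $\Sigma^n(1)$ along $\pt$ matters. A word in $\Sigma'$ and $\Sigma''$ contributes nothing to it if it begins or ends with $\Sigma''$. The only other word containing $\Sigma''$ is $\Sigma'\Sigma''\Sigma'$, for $n=3$. It contributes to the coefficient of $t^{2p-3}$, which vanishes by Lemma \ref{lem:basic}(c).
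\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pr}]
Suppose not. By Proposition \ref{prop:flat} with $p=2$, we have $\QSt(\pt) = g\cdot\pt$, where $g$ is $t^n$ plus terms of positive area. We follow Shelukhin's proof that $M$ is $\F_2$-uniruled, in the homological conventions of \cite{Sh1}. For a lift $\tilde\psi$ of a pseudorotation, he proves the inequality
\[ \hat c(\QSt(\pt), \tilde\psi^2) \leq 2c(\pt,\tilde\psi) \]
between Tate and ordinary spectral invariants. The assumption $\QSt(\pt) = t^n\pt$ serves to replace the left side by $\hat c(\pt,\tilde\psi^2)$. Multiplication by a scalar of valuation zero does not change $\hat c$, so the same replacement is valid here. Hence the conclusion $c(\pt,\tilde\psi^2) \leq 2c(\pt,\tilde\psi)$ of \cite[Theorem 3]{Sh1} holds. The proof of \cite[Theorem 1]{Sh2} derives a contradiction from this conclusion.
\end{proof}

\section{Equivariant Floer Theory with Fourier Constraints}
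\label{sec:floer}
We now set up the moduli spaces behind Proposition \ref{prop:localization}. They are those of $S^1$-equivariant Floer theory \cite{BO}, cut down by additional equations. After $p$ and $E$, the choices are made in this order: $f$, $D$ and $J$; a small number $\epsilon$; a finite list of tests; small generic perturbations.

\paragraph{Spheres and gradient lines.}
Let $f: M \to (0,1)$ be a Morse function with a unique critical point $x_+$ of index $2n$. Let $D \subset M$ be a closed oriented submanifold dual to $[\omega]$ which misses the critical points. We use the ascending gradient flow for the metric $\omega(\cdot,J\cdot)$, so $W^u(y)$ has codimension $|y|$ and $W^s(y)$ has dimension $|y|$.

A \emph{chain} is a sequence of $k \geq 1$ simple $J$-holomorphic spheres with distinct images. Each sphere has two distinct marked points, and consecutive spheres are joined at these points by gradient segments of length $\geq 0$. For generic $J$ the following hold.
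\begin{enumerate}
\item[(G1)] The flow is Morse-Smale and all spheres have $c_1 \geq 0$. Spheres with $c_1 = c \leq 1$ sweep out a set of codimension $4-2c$. This set misses the critical points and, if $c=0$, the gradient lines of index one.
\item[(G2)] Spaces of chains are regular, and their end points are transverse to $D$ and to the stable and unstable manifolds.
\end{enumerate}
This is the usual transversality argument \cite[Sections 3.4 and 6.2]{MS}. The gradient lines do not interfere, because $J$ can be varied near an injective point of each sphere that lies away from them. Chains of total Chern number $c$ from $W^u(y)$ to $W^s(y')$ form a space of dimension at most $|y'| - |y| + 2c - k - 1$. So if there is such a chain, then
\begin{equation}
\label{eq:chain}
|y'| - |y| + 2c \geq 2.
\end{equation}

\paragraph{The unperturbed equation.}
On the cylinder, with coordinates $(s,\tau) \in \R \times \R/\Z$, consider
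\begin{equation}
\label{eq:floer}
\partial_s u + J\partial_\tau u = \epsilon \nabla f(u).
\end{equation}
On the plane, with coordinate $z = e^{2\pi(s+i\tau)}$, we multiply the right side by a cutoff $\beta(s)$ equal to $0$ for $s \leq -2$ and to $1$ for $s \geq -1$. We take $\epsilon < 1/8$ so small that all $1$-periodic orbits of $\epsilon f$ are constant.

A \emph{configuration} is a broken solution, whose first piece may be a plane, with trees of $J$-holomorphic spheres attached. The cylinders and the plane are its \emph{main components}. A configuration of total class $B$ comes with an initial class $A \in \Gamma$, and we put $A' = A+B$. We always assume $\omega(A') \leq E$.

We use the following form of adiabatic compactness; see \cite{MT, OZ}.
\begin{enumerate}
\item[(AC)] If $\epsilon \to 0$, a sequence of solutions of bounded energy has a subsequence converging, without loss of homology class, to a sequence of $J$-holomorphic spheres joined by possibly broken gradient lines, with bubble trees attached. The spheres in the sequence are limits of translates of the solutions in the $s$-direction. For planes, the first one is the limit of the solutions themselves, and it may be constant.
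\end{enumerate}
So for small $\epsilon$ the class of every piece of a configuration lies in $\Gamma$. Moreover, for small $\epsilon$ the solutions of area zero are independent of $\tau$ and regular \cite[Section 7]{SaZ}, so they are gradient lines, reparametrized in the case of planes.

\paragraph{Tests.}
Let $u$ be a cylinder or plane, possibly with bubbles, with initial class $A$ and final class $A'$. Its action is
\[ \mathcal{A}(s) = \omega(A) + (\text{area of $u$ and its bubbles up to height } s) + \epsilon\int f(u(s,\tau))\,d\tau. \]
For a cylinder, let $\alpha(s)$ be the convolution of $\mathcal{A}$ with a fixed bump function of integral one which is positive exactly on $(-1,1)$. For a plane, let $\alpha(s)$, for $s>0$, be this convolution minus $\eta(s)$. Here $\eta$ is a fixed smooth function with $\eta(s) \to \infty$ as $s \to 0$, $\eta'<0$ on $(0,1)$, and $\eta = 0$ on $[1,\infty)$.

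The \emph{levels} of $u$ are the integers $k$ with
\[ \omega(A) \leq k < \omega(A') \ \text{ for a cylinder}, \qquad 0 \leq k < \omega(A') \ \text{ for a plane}. \]
For each level, $\alpha$ crosses the interval $I_k = (k+\frac14, k+\frac34)$. Each level of a broken configuration belongs to exactly one piece.

A \emph{test} is a triple $T = (\chi,m,F)$ with $\chi \in C_c^\infty(I_0)$, $F \in C^\infty(M)$, and $m$ an integer \emph{not divisible by $p$}. Its value at level $k$ is
\[ T_k(u) = \iint \chi(\alpha(s) - k)\, e^{2\pi i m\tau} F(u(s,\tau))\, ds\, d\tau. \]
It is invariant under translation of a cylinder, and it has weight $m$ under rotation. It is continuous under bubbling by dominated convergence. It is continuous under breaking because $\alpha \notin I_k$ on the necks and on the other pieces.

\begin{lemma}
\label{lem:tests}
If $u$ solves the unperturbed equation and all tests vanish at some level $k$ of $u$, then $u(s,\tau + 1/p) = u(s,\tau)$.
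\end{lemma}
\begin{proof}
The function $\alpha$ is nondecreasing, and we claim that $\alpha'>0$ wherever $\alpha \in I_k$. If $\alpha'(s) = 0$, there is no energy within distance one of $s$. Then $u$ sits at a critical point there, and $\alpha(s) \in \Z + (0,\epsilon)$. This proves the claim.

Varying $\chi$ now shows that, on the interval $\alpha^{-1}(I_k)$, every $F \circ u$ has only Fourier modes divisible by $p$. So $u$ agrees with its rotation on an open set, and hence everywhere by unique continuation \cite[Section 3]{FHS}.
\end{proof}

\paragraph{The Borel construction.}
Let $\mathcal{P}_j$ be the space of paths $w: \R \to S^\infty \subset \C^\infty$ obtained by normalizing
\[ (c_0, c_1e^s, \dots, c_je^{js}, 0, \dots), \qquad c_0c_j \neq 0. \]
We consider pairs $(w,u)$ modulo the circle, which acts on $w$ by scalars and on $u$ by rotating the domain. The path contributes $2j$ to the dimension, and the pair is counted with coefficient $t^j$.

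We keep $J$ fixed and replace $\epsilon f$ in (\ref{eq:floer}) by a Hamiltonian $G_{w(s),\tau}$ with the same $2$-jets at the critical points. On planes we also add an inhomogeneous term depending on $w(0)$ and supported in $-4 \leq s \leq -3$. We keep the same formulas for $\mathcal{A}$, $\alpha$ and $T_k$.

Fix tests $T^1,\dots,T^L$ with weights $m_1,\dots,m_L$, and a nonzero function $\chi_0 \geq 0$ in $C_c^\infty(I_0)$. Choose maps $\nu_k: S^\infty \to \C^L$ with these weights. \emph{At every level $k$ we impose the constraint}
\begin{equation}
\label{eq:constraint}
\big(T^1_k(u), \dots, T^L_k(u)\big) + \int \chi_0(\alpha(s) - k)\,\nu_k(w(s))\, ds = 0.
\end{equation}
All perturbations are $S^1$-equivariant and invariant under the shift of coordinates in $\C^\infty$. They are also small. This makes sense because $\Gamma$ is finite, so only finitely many $j$ occur in the spaces we use. In particular, all classes that occur lie in $\Gamma$. Constrained cylinders from $q^Ay$ to $q^{A'}y'$ have expected dimension
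\begin{equation}
\label{eq:dim}
|y'| - |y| + 2c_1(A'-A) + 2j - 2L\,\omega(A'-A).
\end{equation}

\paragraph{The operations.}
Let $C = \bigoplus_{A \in \Gamma} q^A CM^*(f;R)[t]$, with Morse differential $d_0$. Put $\ell(w) = \sum_i w_i$. A \emph{marking at height $r$} is a point $\phi$ of the unit circle such that $\bar\phi\,\ell(w(r))$ is real and nonnegative. We view $\phi$ as a value of the angle $\tau$. It is determined by $w$ unless $\ell(w(r)) = 0$. The following counts of rigid constrained pairs, with the standard orientations, define elements of $C$. We extend the first three $t$-linearly.
\begin{itemize}
\item $d(q^Ay)$ counts cylinders starting at $q^Ay$, modulo translation.
\item $H(q^Ay)$ is a sum of two counts of cylinders starting at $q^Ay$. In the first, there is a marking at height $0$ with $u(0,\phi) \in D$. In the second, $\ell(w(0)) = 0$, and the cylinder has multiplicity $\pm(\omega(A) + u|_{s \leq 0}\cdot D)$. The overall sign of the second count is fixed in Lemma \ref{lem:identities}.
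\item $\Theta(q^Ay)$ counts planes with initial class $A$ and $u(0) \in W^u(y)$.
\item Let $y$ be an integral Morse cocycle of even degree. Then $\Psi(A,y) \in C \otimes \F_p$ counts planes with initial class $A$ and a marking at height $0$, such that the $p$ points with $s=-5$ and angles $e^{2\pi i l/p}\phi$ satisfy the incidence conditions given by $y^{\otimes p}$.
\end{itemize}
Without the constraints, $H$ is a version of the connection on equivariant Floer cohomology \cite{Gi, Se}, and $\Theta$ is the equivariant PSS map.

\begin{lemma}
\label{lem:compact}
For generic perturbations these moduli spaces are regular. Those of dimension at most one are compact up to breaking, and the usual gluing results hold.
\end{lemma}
\begin{proof}
Before (\ref{eq:constraint}) is imposed, regularity and transversality of evaluation at finitely many points are standard \cite{FHS, HS, BO}. The only solutions that cannot be moved are the constant cylinders. They are regular, and they miss $D$ and all spheres with $c_1 \leq 1$.

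The path $w$ is either constant or meets each circle orbit at most once. So varying $\nu_k$ changes the left side of (\ref{eq:constraint}) arbitrarily, and the $\nu_k$ for different levels are independent. By Sard's theorem the constraints are transverse for generic $\nu_k$. The same holds on each space of main components with finitely many bubbling points of prescribed areas, since the constraints depend on the bubbles only through these data.

Each bubbling point lowers the dimension by at least two. Indeed, let $c$ be the Chern number of the simple sphere underlying the first bubble in the tree. The main component loses at least $2c$ dimensions. If $c \leq 1$ it also meets a set of codimension $4-2c$. In both cases it loses at least four dimensions. It gains two, either from the position of the point or from dropping the condition on $D$.

If the tree carries a condition $W^u(y)$, the point is fixed and must lie at the end of a chain starting on $W^u(y)$. By (G2) this again lowers the dimension by at least two, as in \cite{SW}. So there is no bubbling in spaces of dimension at most one.

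Finally, each constraint depends only on a compact part of the piece containing its level. It therefore extends smoothly to the gluing charts.
\end{proof}

\begin{lemma}
\label{lem:identities}
\begin{enumerate}
\item[(a)] $d^2=0$, $H$ is a chain map of $(C,d)$, and $\Theta: (C,d_0) \to (C,d)$ is a chain map.
\item[(b)] $H\Theta(x_+)$ is cohomologous to $\pm\Theta([\omega]*\pt)$.
\item[(c)] If $p$ is admissible, $\Psi(A,y)$ is a cocycle cohomologous to $\Theta(q^A\QSt(y))$ in $C \otimes \F_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) These identities come from breaking. For planes, $w$ could also break at its negative end. This does not contribute, since nothing depends on the piece that breaks off and that piece has a modulus.

For $H$ there is one more kind of end. A one-dimensional space for the first count has boundary points where $\ell(w(0)) = 0$. These are exactly the points where the multiplicity jumps by $\pm1$ along the one-dimensional space for the second count. We fix the sign so that the two contributions cancel. The multiplicities are compatible with breaking because $D$ is dual to $[\omega]$ and misses the critical points.

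(b) Perform the two counts defining $H$ on planes with $u(0) = x_+$, at a variable height $r \in \R$. The end $r \to +\infty$ gives $H\Theta(x_+)$, and breaking at finite $r$ gives a coboundary.

Let $r \to -\infty$. In the second count $w$ must break, and the remaining plane is rigid and has no bubbles. The multiplicity is then zero, as $x_+ \notin D$.

In the first count a sphere must bubble off at the origin, again because $x_+ \notin D$. The equation is unperturbed there, so the limit does not depend on the marking, and a breaking of $w$ is excluded for dimension reasons. By the count in Lemma \ref{lem:compact}, the bubble is a single simple sphere $v$, with $v(0) = x_+$, $v(1) \in D$ and $v(\infty) = u(0)$. Each such configuration gives one end, since the marking fixes the argument of the gluing parameter. For $v$ in class $B$, the points $v(\infty)$ form a pseudocycle dual to $[\omega] *_B \pt$. Inserting a gradient segment at the node, and letting its length tend to infinity, proves (b).

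(c) On the boundary $\ell(w(0)) = 0$ the group $\Z/p$ acts freely, by rotating $\phi$ and relabelling the points. The action preserves signs, since $y$ has even degree. So this boundary cancels mod $p$, here and in the homotopies below, and $\Psi(A,y)$ is a cocycle.

Shrink the circle carrying the $p$ points to the origin, switching on an $S^1$-equivariant inhomogeneous term near it. In the limit the points lie on a sphere attached to the plane at the origin. Then insert a gradient segment of length $\rho \in [0,\infty]$ at the node, and let the marking and the data on the sphere depend on $w(-\rho)$. The constraints (\ref{eq:constraint}) see this part of the curve only through its area. The analysis is therefore the same as for the composition law \cite[Proposition 4.8]{SW}.

At $\rho = \infty$ both the segment and $w$ break, and the plane contributes $\Theta$. Suppose the first piece of $w$ lies in $\mathcal{P}_i$, and use the circle action to set $\phi = 1$. The sphere is then counted over the hemisphere $\{w \in S^{2i+1} : \ell(w) \geq 0\}$. This is a mod $p$ cycle in $S^\infty/(\Z/p)$. It is homologous to $\Delta_{2i}$, since both map with degree one onto $\C P^i$. So the count is the coefficient of $t^i$ in $\QSt(y)$. By Lemma \ref{lem:basic}(a), these are all the terms of $\QSt(y)$.
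\end{proof}

\section{Weights of $p$-fold Covers}
\label{sec:covers}
In this section we choose the tests so that the operations respect weights. Consider two kinds of configuration of total class $B$ ending at $y'$.
\begin{itemize}
\item The configuration consists of cylinders and starts at $y$.
\item It begins with a plane. Each of the $p$ points in the definition of $\Psi$, or a bubble tree attached there, meets the closure of an unstable manifold of index $|y|$.
\end{itemize}
The inequality we need is the alternative
\begin{equation}
\label{eq:gain}
|y'| - |y| + 2c_1(B)/p \geq 2, \qquad \text{or} \qquad |y'| \geq |y| \text{ and } \big(B = 0 \text{ or } c_1(B)>0\big).
\end{equation}
It implies that $q^{A+B}y'$ has weight at least that of $q^Ay$. If $B \neq 0$ the weight strictly increases, and if in addition $|y'| - |y|$ is odd, it increases by more than $1$.

\begin{lemma}
\label{lem:covers}
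For small $\epsilon$, (\ref{eq:gain}) holds for every such unperturbed configuration whose main components of positive area are invariant under $\tau \mapsto \tau + 1/p$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $\epsilon \to 0$, and we may assume that $B$, $y$ and $y'$ are fixed. Pass to the limit using (AC). Limits of translates of invariant solutions are invariant. So the nonconstant spheres in the main sequence of the limit are $p$-fold covers.

For cylinders, follow the main sequence from $y$ to $y'$. For a plane, start on the unstable manifold at that one of the $p$ points whose bubble tree has least Chern number. Pass through this tree, and then follow the main sequence to $y'$. All spheres have $c_1 \geq 0$. Hence, after replacing each sphere on this path by the underlying simple one, their total Chern number is at most $c_1(B)/p$.

If two spheres on the path have the same image, replace them and everything between them by one sphere. If a sphere is entered and left at the same point, delete it. Cut the result at the critical points where it breaks. Each part is a gradient line or a chain. If some part is a chain, then (\ref{eq:chain}) gives the first alternative in (\ref{eq:gain}).

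Otherwise we have a possibly broken gradient line, so $|y'| \geq |y|$. This gives the second alternative unless $B \neq 0$ and $c_1(B) = 0$. In that case the limit contains spheres, all with $c_1=0$. One of them meets the gradient line: either a sphere that was deleted, or one attached to the path. By (G1), $|y'| - |y| \geq 2$.
\end{proof}

\begin{lemma}
\label{lem:support}
There is a finite list of tests such that, for all sufficiently small perturbations, (\ref{eq:gain}) holds for every term of $d$, $H$ and $\Psi$.
\end{lemma}
\begin{proof}
There are finitely many choices of $A$, $B$, $y$ and $y'$. Take one which violates (\ref{eq:gain}), and consider the compact space of unperturbed configurations with these data. By Lemma \ref{lem:covers}, each of them has a main component of positive area which is not invariant. The corresponding piece has a level, and by Lemma \ref{lem:tests} some test is nonzero there. By continuity and compactness, finitely many tests suffice for all these configurations.

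Fix the resulting list, and hence the range of $j$. Suppose there were constrained solutions violating (\ref{eq:gain}) for perturbations tending to zero. They would subconverge to one of the configurations above, on which all the tests in the list vanish at all levels. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:localization}]
Take the tests and perturbations from Lemma \ref{lem:support}. We first compute the terms of class $B=0$. The solutions involved are close to gradient lines, so $|y'| \geq |y|$. If $|y'| = |y|$, then $y'=y$ and the solution is close to the constant one.

For $d$, the dimension formula (\ref{eq:dim}) forces $j=0$ and $|y'| = |y|+1$. By regularity we obtain $d_0$. So $d = d_0 + \delta$, where $\delta$ increases the area. Every term of $d$ has $|y'| - |y|$ odd, so by Lemma \ref{lem:support}, $\delta$ raises weights by more than $1$.

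For $H$, the constant cylinder misses $D$ and contributes only to the second count. There is one path in $\mathcal{P}_1/S^1$ with $\ell(w(0))=0$. Together with Lemma \ref{lem:support}, this gives
\begin{equation}
\label{eq:H-leading}
H(q^Ay) = \pm\,\omega(A)\,t\,q^Ay + (\text{terms of higher weight}).
\end{equation}

For $\Theta$, the term with $y'=y$ has $j = L\omega(A)$. Before imposing the constraints there is exactly one solution near the constant plane for each $w$. It depends continuously on $w(0) \in S^{2j+1}$. The constraints thus form a section of the bundle $\big(\bigoplus_i \mathcal{O}(m_i)\big)^{\oplus\omega(A)}$ over $\C P^j$. Its Euler number is $\lambda_A = (m_1\cdots m_L)^{\omega(A)}$, up to a sign depending only on $A$. This is a unit in $R$, and $\lambda_0=1$. Absorbing the sign, we get
\begin{equation}
\label{eq:Theta-leading}
\Theta(q^Ay) = \lambda_A\, t^{L\omega(A)} q^Ay + (\text{terms } q^Ay' \text{ with } |y'|>|y|) + (\text{terms of larger area}).
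\end{equation}

It remains to pass to cohomology. Since $H^*(M,R)$ is free, the Morse complex over $R$ retracts onto its cohomology. Extending linearly gives maps $\iota: V \to C$ and $\pi: C \to V$ which preserve weights, and a homotopy $h$ which lowers them by $1$. The homological perturbation lemma provides a differential $d'$ on $V$, and homotopy inverse chain maps
\[ \iota' = \sum_{k \geq 0} (h\delta)^k\iota : (V,d') \to (C,d), \qquad \pi' = \sum_{k \geq 0} \pi(\delta h)^k : (C,d) \to (V,d'). \]
The sums are finite. The terms with $k \geq 1$ strictly increase both the area and the weight.

Put $\bar\Theta = \pi'\Theta\iota$ and $\bar H = \pi'H\iota'$. Formulas (\ref{eq:H-leading}) and (\ref{eq:Theta-leading}) hold for them as well. In particular $\bar\Theta$ becomes invertible once $t$ is inverted. It is a chain map from $(V,0)$ to $(V,d')$, so $d'\bar\Theta = 0$, and therefore $d'=0$. Consequently $\pi'$ takes cohomologous cocycles to equal elements, both over $R$ and mod $p$.

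We claim that $\bar H$ and $\bar\Theta$ have the required properties. They preserve parity by the dimension formulas. Properties (a) and (b) are (\ref{eq:H-leading}) and (\ref{eq:Theta-leading}), and (c) is Lemma \ref{lem:identities}(b). For (d), Lemma \ref{lem:identities}(c) gives
\[ \bar\Theta(q^A\QSt(y)) = \pi'\Psi(A,y). \]
By (S1) and (\ref{eq:Theta-leading}), the part of the left side in class $A$ is $\lambda t^mq^Ay$ plus terms of higher degree in $H^*(M)$, with $\lambda \in \F_p^\times$. By Lemma \ref{lem:support}, the parts of the right side in all other classes have higher weight than $q^Ay$.
\end{proof}

\end{document}
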